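\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\title{{\bf Late time acceleration and the big rip in deformed phase space dilaton cosmology with a general potential}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the late time behavior of dilaton cosmology with noncommuting minisuperspace coordinates and momenta, in the presence of ordinary matter and without requiring exact solvability. For the deformation of Vakili, Pedram and Jalalzadeh, and any positive potential whose logarithmic slope is bounded above, we prove that every universe which expands without bound reaches a big rip in finite proper time. For a class of potentials containing all exponentials, however steep, the effective equation of state tends to $w=-5/3$, and the asymptotic expansion rate is found exactly in both deformation parameters. This extends the known late time acceleration from one potential to the whole class, and corrects its interpretation as a de Sitter phase. When the same algebra is imposed in the variables adapted to proper time, with deformation parameters of equal sign, we prove that de Sitter space attracts the whole expanding branch for runaway potentials of any steepness.\vspace{5mm}\newline
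PACS numbers: 98.80.-k, 04.20.Fy, 95.36.+x\vspace{0.8mm}\newline
Keywords: noncommutative cosmology, deformed phase space, late time acceleration, big rip
\end{abstract}

\section{Introduction}
The idea that coordinates may fail to commute goes back to Snyder \cite{Snyder} and owes much of its present popularity to string theory \cite{SW}. Since noncommutative versions of general relativity are hard to solve, Garc\'{\i}a-Compe\'an, Obreg\'on and Ram\'{\i}rez proposed to deform the minisuperspace of a cosmological model instead \cite{GOR}. Classically this amounts to a change of the Poisson brackets \cite{BP}. For noncommuting coordinates, the modified Friedmann equations with a general potential are given in \cite{GSS}, and late time effects are studied in \cite{OQ}. Momentum brackets which depend on the scale factor have been applied to inflation in \cite{RMM}.

Vakili, Pedram and Jalalzadeh \cite{VPJ} deformed both the coordinates and the momenta of a dilaton model, with parameters $\theta$ and $\beta$ respectively. For one exponential potential they found $a\sim e^{\beta t/4}$, which they interpreted as a de Sitter phase with $\Lambda=3\beta^2/16$. The same Hamiltonian was later used for an $f(R)$ theory \cite{MAV}. P\'erez-Pay\'an, Sabido and Yee-Romero \cite{PSY} imposed the algebra on a different pair of variables and obtained an effective cosmological constant for a constant potential. The two possible identifications of the physical scale factor in their model are compared in \cite{PSMY}, and phantom fields are treated in \cite{LSY}. Leon, Millano and Paliathanasis \cite{LMP} added a perfect fluid and classified the equilibrium points, leaving nontrivial potentials for future work.

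In these works with both parameters, the potential is chosen so that the equations of motion without matter are linear. It is therefore not clear whether the acceleration belongs to the deformation or to the special potential. In addition, the time $t$ of \cite{VPJ} is not the proper time, so exponential growth in $t$ does not identify the geometry.

In this Letter we settle both points by global estimates for the nonlinear equations, with matter included and with no expansion in $\theta$ or $\beta$. For the deformation of \cite{VPJ} we characterize the solutions which expand without bound, and show that all of them end in a big rip \cite{CKW}, under a single one-sided condition on the slope of the potential. For a wide class of potentials we then show that $w\to-5/3$ and compute the expansion rate, which is independent of the potential up to a sharp threshold. Finally, we extend the de Sitter limit of \cite{PSY,LMP} from constant to runaway potentials.

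\section{The Model}
Consider the spatially flat metric
\begin{equation}\label{metric}
ds^2=-\frac{N^2}{a^{2n}}dt^2+a^2\delta_{ij}dx^idx^j ,
\end{equation}
where $n=1$ is the choice of \cite{VPJ} and $n=0$ that of \cite{PSY}. With the normalization of \cite{VPJ}, the Einstein frame Lagrangian is
\begin{equation}\label{lag}
{\cal L}=\frac{a^n}{2N}\left(-a\dot a^2+a^3\dot\phi^2\right)-NU,\qquad U=a^{3-n}W,\qquad W=V(\phi)+\rho(a).
\end{equation}
In units $8\pi G=1$ the canonical field is $\sqrt6\,\phi$, its potential is $6V$ and the matter density is $6\rho$. Throughout, $V$ is positive and twice continuously differentiable on the real line, and $\rho$ is a finite sum
\begin{equation}\label{matter}
\rho(a)=\sum_i\rho_i\,a^{-3\gamma_i},\qquad \rho_i\geq0,\qquad 0<\gamma_i\leq2 .
\end{equation}
This allows vacuum and any mixture of dust, radiation and stiff matter. A prime denotes the derivative of a function with respect to its argument, so that $-6\rho\leq a\rho'\leq0$.

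The minisuperspace metric becomes Minkowskian in the variables
\begin{equation}\label{uv}
u=\frac{a^k}{k}\cosh k\phi,\qquad v=\frac{a^k}{k}\sinh k\phi,\qquad k=\frac{n+3}{2},
\end{equation}
which range over $u>|v|$. The Hamiltonian constraint then reads
\begin{equation}\label{ham}
{\cal H}=\frac12\left(p_v^2-p_u^2\right)+U=0 .
\end{equation}
The model of \cite{VPJ} has $n=1$, $\rho=0$ and $V\propto e^{-2\phi}$. (The exponent is written there as a free constant $\alpha$, shared with the change of variables, but the kinetic term is Minkowskian only for $\alpha=2$.)

We set $N=1$, so that proper time is given by $d\tau=a^{-n}dt$. In terms of $h=\dot a/a$, the Hubble parameter and the effective equation of state are
\begin{equation}\label{w}
H=a^nh,\qquad w=-1-\frac{2}{3H^2}\frac{dH}{d\tau}=-1-\frac23\left(n+\frac{\dot h}{h^2}\right).
\end{equation}
The expansion accelerates when $w<-1/3$. In the commutative theory $n$ is a gauge choice. After the deformation it is physical, because it selects the variables on which the new brackets are imposed.

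\section{Cosmological dynamics}
We first recall what happens without deformation. We then set up the deformed equations and study the cases $n=1$ and $n=0$ in turn.

\subsection{Commutative case}
With canonical brackets, (\ref{ham}) gives
\begin{equation}
H^2=\left(\frac{d\phi}{d\tau}\right)^2+2W,\qquad \frac{dH}{d\tau}=-3\left(\frac{d\phi}{d\tau}\right)^2+a\rho'\leq0 ,
\end{equation}
so there is no big rip. For $V\propto e^{2\mu\phi}$ without matter, the attractor is $a\propto\tau^{3/\mu^2}$ when $0<|\mu|<3$, and late time acceleration requires $|\mu|<\sqrt3$ \cite{exp}.

The potential of \cite{VPJ} has $\mu=-1$. The commutative solution found there, $a\propto t^{3/4}$, has $\tau\propto t^{1/4}$ and hence $a\propto\tau^3$, so it already accelerates. To show that the deformation produces acceleration one has to treat steeper potentials, for which the equations are nonlinear.

\subsection{Deformed phase space model}
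Following \cite{VPJ}, we keep the Hamiltonian (\ref{ham}) and take the nonzero brackets to be
\begin{equation}\label{br}
\{v,u\}=\theta,\qquad \{u,p_u\}=\{v,p_v\}=\kappa,\qquad \{p_v,p_u\}=\beta .
\end{equation}
Here and below
\begin{equation}
\sigma=\frac{\theta\beta}{4},\qquad \kappa=1+\sigma,\qquad \Delta=\kappa^2-\theta\beta=(1-\sigma)^2 .
\end{equation}
We assume $\beta\neq0$ and $|\sigma|<1$, so that $\kappa,\Delta>0$. The reflection $\phi\to-\phi$ reverses the signs of both parameters, and we use it to make $\beta>0$.

It is convenient to use the null variables
\begin{equation}
x=u+v=\frac{a^k}{k}e^{k\phi},\quad y=u-v=\frac{a^k}{k}e^{-k\phi},\quad P=p_v-p_u,\quad Q=-p_v-p_u .
\end{equation}
The constraint becomes $PQ=2U$, and Hamilton's equations are
\begin{equation}\label{eom}
\begin{aligned}
\dot x&=\kappa P+2\theta U_y, &\qquad \dot P&=2\kappa U_y+\beta P,\\
\dot y&=\kappa Q-2\theta U_x, &\qquad \dot Q&=2\kappa U_x-\beta Q .
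\end{aligned}
\end{equation}
By a solution we mean one which satisfies the constraint, starts at some time $t_0$, and is maximally extended to the future in $x,y>0$. Since $U>0$, the momenta $P$ and $Q$ have a common sign which never changes.

The potential drops out of the evolution of two linear combinations, of a kind familiar from the noncommutative Landau problem \cite{NP}:
\begin{equation}\label{xi}
\xi=\kappa x-\theta P,\qquad \eta=\kappa y+\theta Q,\qquad \dot\xi=\Delta P,\qquad \dot\eta=\Delta Q .
\end{equation}
Consequently a solution can never leave the region
\begin{equation}\label{D}
{\cal D}=\{P>0,\ Q>0,\ \xi>0,\ \eta>0\}.
\end{equation}
For $\theta=0$ this is the set of all expanding initial data.

Next we define
\begin{equation}
p=\frac Px,\qquad q=\frac Qy,\qquad A=\frac\xi x=\kappa-\theta p,\qquad B=\frac\eta y=\kappa+\theta q ,
\end{equation}
and $m_1=xU_x/U$, $m_2=yU_y/U$. Explicitly,
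\begin{equation}\label{m}
m_{1,2}=\frac1{2k}\left(3-n+\frac{a\rho'\pm V'}{W}\right),\qquad pq=\frac{2k^2W}{a^{2n}} .
\end{equation}
Equations (\ref{eom}) give
\begin{equation}\label{pq}
\dot p=p\left(\beta-\kappa p+m_2\,qA\right),\qquad \dot q=q\left(-\beta-\kappa q+m_1\,pB\right),
\end{equation}
\begin{equation}\label{rates}
2kh=\kappa(p+q)+\theta(m_2-m_1)pq,\qquad 2k\dot\phi=j+\theta(m_1+m_2-1)pq ,
\end{equation}
where
\begin{equation}\label{j}
j=\kappa(p-q)+\theta pq=\kappa p-qA=pB-\kappa q .
\end{equation}
We shall use three identities, which follow on expanding both sides:
\begin{equation}\label{id}
\begin{gathered}
AB=\kappa^2-\theta j,\qquad pB-qA=j+\theta pq,\\
\kappa p^2B+\kappa q^2A-pqAB=j^2+\kappa^2pq .
\end{gathered}
\end{equation}

The metric (\ref{metric}) may be built from the variables above (the NC-frame), or from the commuting variables of which they are linear combinations (the C-frame) \cite{BP,PSMY}. The second choice is made in \cite{VPJ}. Inverting the linear transformation used there gives the commuting coordinates
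\[
x_c=\frac{x-\theta P/2}{1-\sigma},\qquad y_c=\frac{y+\theta Q/2}{1-\sigma}.
\]
They are positive in ${\cal D}$, and the corresponding scale factor $a_c$ obeys
\begin{equation}\label{frames}
\left(\frac{a_c}{a}\right)^{2k}=\frac{(A+1-\sigma)(B+1-\sigma)}{4\Delta}.
\end{equation}
We work with $a$ and transfer the results to $a_c$ through this relation. The letter $C$ will denote positive constants, which may depend on the solution and change from line to line.

\subsection{The big rip}
In this subsection and the next we take $n=1$, allow either sign of $\theta$, and assume
\begin{equation}\label{slope}
\limsup_{\phi\to+\infty}\frac{V'(\phi)}{V(\phi)}<\infty .
\end{equation}
The potential need not be monotonic, and it may decrease arbitrarily fast. Let us follow a solution from a time at which it lies in ${\cal D}$, so that $p,q,A,B>0$ from then on.

We begin with upper bounds. Consider the nonnegative function
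\begin{equation}
S=\int_0^p\frac{ds}{\kappa-\theta s}+\int_0^q\frac{ds}{\kappa+\theta s}.
\end{equation}
By (\ref{m}) we have $m_1+m_2=1+a\rho'/(2W)\leq1$. Hence (\ref{pq}) and (\ref{id}) give
\begin{equation}\label{Sdot}
\dot S=\frac{p(\beta-\kappa p)}{A}-\frac{q(\beta+\kappa q)}{B}+(m_1+m_2)pq\leq\frac{\beta j-j^2-\Delta pq}{AB},
\end{equation}
in which the slope of the potential has cancelled. Thus $S$ decreases outside the set
\[
K=\{(p,q):\ p,q,A,B\geq0,\ \ j^2+\Delta pq\leq\beta j\}.
\]
On $K$ we have $0\leq j\leq\beta$ and $pq\leq\beta^2/(4\Delta)$. Then $p-q$ is bounded by (\ref{j}), so $K$ is compact. Moreover $A$ and $B$ do not vanish on $K$: if $A=0$ then $\theta>0$ and $j=\kappa^2/\theta>\beta$, while if $B=0$ then $j=-\kappa q<0$. Therefore $S$ has a finite maximum on $K$, and along the solution it never exceeds the larger of this maximum and its initial value.

Each integral in $S$ diverges at the upper end of its allowed range, whether this is infinity or a zero of the denominator. It follows that
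\begin{equation}\label{bounds}
p,q\leq C,\qquad C^{-1}\leq A,B\leq C .
\end{equation}
By (\ref{xi}), the rates $\dot\xi/\xi=\Delta p/A$ and $\dot\eta/\eta=\Delta q/B$ are positive and bounded. So $x=\xi/A$ and $y=\eta/B$ stay away from zero, and $x,y,P,Q$ grow at most exponentially. The solution therefore exists for all later $t$.

To control the dilaton we introduce
\begin{equation}\label{G}
G=S-\frac\beta\Delta\ln\frac\xi\eta,\qquad \dot G\leq-\frac{j^2+\kappa^2pq}{AB}<0 ,
\end{equation}
where the inequality follows from (\ref{Sdot}) and (\ref{id}). This is a Lyapunov function for every potential. In view of (\ref{bounds}),
\begin{equation}\label{phiG}
4\phi=\ln\frac xy=-\frac\Delta\beta\,G+O(1),
\end{equation}
so $\phi$ is bounded below. Condition (\ref{slope}) then provides a constant $L\geq0$ such that $V'\leq2LV$ along the solution. With $M=1+L/2$, equation (\ref{m}) gives $m_1\leq M$ and $m_2\geq-M$.

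We can now show that the expansion does not die out. Let
\begin{equation}
F=\ln\frac pA-M\ln(\beta+\kappa q).
\end{equation}
Using (\ref{pq}) and $\kappa(\beta-\kappa p)=\beta A-\Delta p$, we find
\begin{equation}
\dot F=\beta-\frac{\Delta p}{A}+\kappa(m_2+M)q-Mm_1\,pB\,\frac{\kappa q}{\beta+\kappa q}\geq\beta-Cp .
\end{equation}
Since $F-\ln p$ is bounded, $F$ increases whenever it lies below a certain fixed level. Hence $F$ is bounded below, and
\begin{equation}\label{plow}
p\geq C^{-1}.
\end{equation}
The expression $j^2+\kappa^2pq$ vanishes in the closed quadrant only at $p=q=0$, so it too stays away from zero. By (\ref{G}) and (\ref{phiG}), $\phi\to+\infty$.

Now $a^4=4\xi\eta/(AB)$, and the logarithmic derivative of $\xi\eta$, namely $\Delta(p/A+q/B)$, lies between two positive constants. Therefore $a\to\infty$, and the remaining proper time $\int_t^\infty dt/a$ is bounded above and below by constant multiples of $1/a(t)$. The evolution thus ends at a finite proper time $\tau_s$, with
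\begin{equation}\label{rip}
\frac{C^{-1}}{\tau_s-\tau}\leq a\leq\frac{C}{\tau_s-\tau}.
\end{equation}
Since $\int H\,d\tau$ diverges on a finite interval, $H$ is unbounded and this is a curvature singularity. By (\ref{frames}) and (\ref{bounds}), $a_c$ obeys the same estimate in its own proper time.

It remains to show that no solution with $a\to\infty$ has been missed. For $\theta=0$ this is clear from $4h=p+q$. Let $\theta>0$, and suppose that $a\to\infty$ as $t\to T\leq\infty$ along a solution which never enters ${\cal D}$. From (\ref{rates}) and (\ref{j}),
\begin{equation}\label{out}
4\dot\phi=j+\frac{4\theta\rho'}{a}=j+o(1),\qquad j=\kappa p-\frac{Q\xi}{xy}=\frac{P\eta}{xy}-\kappa q .
\end{equation}
There are two cases.

If $P,Q>0$, then $\eta>0$, so $\xi\leq0$ throughout. This gives $p\geq\kappa/\theta$ and $j\geq\kappa^2/\theta$. Thus $\phi$ eventually increases, and both $x=a^2e^{2\phi}/2$ and $P\geq\kappa x/\theta$ tend to infinity. But $\dot\xi=\Delta P$ and $\xi\leq0$ imply that $\xi$ is bounded and $P$ is integrable, so $T<\infty$. The inequality $\dot\eta\leq\Delta\eta/\theta$ then bounds $\eta$, and with it $y$ and $Q$. By (\ref{out}), $j$ is integrable and $\phi$ is bounded. Hence $y=a^2e^{-2\phi}/2\to\infty$, a contradiction.

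If $P,Q<0$, then $\xi=\kappa x+\theta|P|$ decreases, so $x$ and $P$ are bounded. Hence $y\to\infty$ and $\phi\to-\infty$. Since $\eta$ also decreases, $P\eta$ is bounded below and $q=(\eta/y-\kappa)/\theta\leq-\kappa/\theta+o(1)$. Then (\ref{out}) gives $j\geq\kappa^2/\theta-o(1)$, so $\phi$ eventually increases, which is again a contradiction.

Neither case used the sign of $\beta$ or condition (\ref{slope}). The case $\theta<0$ therefore follows by the reflection $\phi\to-\phi$, which preserves ${\cal D}$. We have proved the following.

\medskip\noindent
{\it Let $n=1$, $\beta>0$, $|\sigma|<1$, and let (\ref{slope}) hold. For any matter content (\ref{matter}), a solution has $a\to\infty$ if and only if it enters ${\cal D}$. Every such solution ends in the big rip (\ref{rip}), in both frames. In particular, none of them is asymptotically de Sitter.}

\subsection{Late time expansion rate}
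The bounds (\ref{rip}) become an exact asymptotic law if, as $\phi\to+\infty$, the potential is of one of the two types
\begin{equation}\label{types}
\begin{array}{ll}
\mbox{(I)} & V,\ V',\ V''=o(e^{2\phi}),\\[1mm]
\mbox{(II)} & V'/V\to2\mu\ \mbox{ with }\ 1\leq\mu<\infty,\quad (V'/V)'\to0 .
\end{array}
\end{equation}
Together these include every exponential $e^{2\mu\phi}$ with real $\mu$, all finite sums of exponentials with positive coefficients, and all positive polynomials. We again consider an arbitrary solution in ${\cal D}$.

For type (I), note that $e^{2\phi}/a^2=1/(2y)$ is bounded. Since $\phi\to+\infty$, the ratios $V/a^2$, $V'/a^2$ and $V''/a^2$ tend to zero. So do $pq=8W/a^2$ and
\begin{equation}\label{mpq}
m_{1,2}\,pq=\frac{2}{a^2}\left(2W+a\rho'\pm V'\right).
\end{equation}
By (\ref{plow}) we get $q\to0$, and $\dot p=p(\beta-\kappa p)+o(1)$ forces $p\to\beta/\kappa$. Equation (\ref{rates}) now gives $h\to\beta/4$. As $h$ and $\dot\phi$ are bounded, the time derivatives of (\ref{mpq}) also tend to zero.

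For type (II) we have $\rho/V\to0$. Hence $m_1\to1+\nu$ and $m_2\to-\nu$, where $\nu=(\mu-1)/2$. The rates $h$ and $\dot\phi$ are bounded, so $\dot m_{1,2}\to0$. If $\mu=1$, then $\dot p=p(\beta-\kappa p+o(1))$ gives $p\to\beta/\kappa$. After this, $\dot q=q(-\Delta q/\kappa+o(1))$ gives $q\to0$, and again $h\to\beta/4$.

If $\mu>1$ we write (\ref{pq}) as
\begin{equation}\label{LV}
\dot p=pA\left[f(p)-\nu q+o(1)\right],\qquad \dot q=qB\left[(1+\nu)p-g(q)+o(1)\right],
\end{equation}
where
\[
f=\frac{\beta-\kappa p}{A},\qquad g=\frac{\beta+\kappa q}{B},\qquad f'=-\frac{\Delta}{A^2},\qquad g'=\frac{\Delta}{B^2}.
\]
The limiting system has an equilibrium $(p_*,q_*)$ at which $p,q,A,B>0$. To see this, put $q=f(p)/\nu$ and decrease $p$ from $\beta/\kappa$, noting that $A>0$ on $[0,\beta/\kappa]$. The quantity $(1+\nu)p-g(q)$ starts at $\nu\beta/\kappa>0$, and it becomes negative before either $p$ or $B$ reaches zero.

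Equations (\ref{LV}) are of predator--prey type, so we adapt Volterra's Lyapunov function \cite{Goh}, which has also been used for interacting cosmic fluids \cite{Jungle}:
\begin{equation}
E=(1+\nu)\int_{p_*}^p\frac{(s-p_*)\,ds}{s(\kappa-\theta s)}+\nu\int_{q_*}^q\frac{(s-q_*)\,ds}{s(\kappa+\theta s)}\geq0 .
\end{equation}
The cross terms cancel in its derivative, and (\ref{bounds}) gives
\begin{equation}
\begin{aligned}
\dot E&=(1+\nu)(p-p_*)\left[f(p)-f(p_*)\right]-\nu(q-q_*)\left[g(q)-g(q_*)\right]+o(1)\\
&\leq-C^{-1}\left[(p-p_*)^2+(q-q_*)^2\right]+o(1).
\end{aligned}
\end{equation}
For each $\epsilon>0$, at sufficiently late times $\dot E$ is below a negative constant whenever $E\geq\epsilon$. Thus $E\to0$ and $(p,q)\to(p_*,q_*)$.

To find the rates, denote the limit of $\dot\phi$ by $\beta z$, so that $j\to4\beta z$. The logarithmic derivative of $pq=8W/a^2$ tends to zero, which gives $h\to\mu\beta z$. In the limit, (\ref{Sdot}) is an equality and both of its sides vanish. Together with (\ref{rates}) and (\ref{j}), this shows that at the equilibrium
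\begin{equation}\label{eq}
\Delta pq=j(\beta-j),\qquad \kappa(p+q)=\mu(j+\theta pq),\qquad \kappa(p-q)=j-\theta pq .
\end{equation}
The first relation implies $0<z<1/4$ and $j+\theta pq=jAB/\Delta$. Subtracting the squares of the other two gives $4pqAB=(\mu^2-1)(j+\theta pq)^2$. Hence $4\Delta(\beta-j)=(\mu^2-1)j(\kappa^2-\theta j)$, that is,
\begin{equation}\label{z}
(1-\sigma)^2(1-4z)=(\mu^2-1)\,z\left[(1+\sigma)^2-16\sigma z\right].
\end{equation}
The difference of the two sides has degree at most two and changes sign between $z=0$ and $z=1/4$. It therefore has exactly one root in this interval.

In all cases $p$, $q$ and $m_{1,2}\,pq$ converge, and their first derivatives tend to zero. By (\ref{rates}) and (\ref{pq}), $\dot h$, $\ddot p$ and $\ddot q$ then tend to zero as well. Relation (\ref{frames}) shows that the first two derivatives of $\ln(a_c/a)$ vanish in the limit, so $h$ and $\dot h$ have the same limits in the two frames. Using (\ref{w}) we arrive at the following.

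\medskip\noindent
{\it If, in addition to the assumptions of the previous subsection, $V$ is of type {\rm(I)} or {\rm(II)}, then every solution with $a\to\infty$ satisfies, in both frames,}
\begin{equation}\label{main}
w\to-\frac53,\qquad \frac Ha\to c\beta,\qquad a\simeq\frac{1}{c\beta\,(\tau_s-\tau)},
\end{equation}
{\it where}
\begin{equation}\label{c}
c=\left\{\begin{array}{ll}
1/4, & \mbox{type (I), or type (II) with }\mu=1,\\[1mm]
\mu z, & \mbox{type (II) with }\mu>1,
\end{array}\right.
\end{equation}
{\it and $z$ is the root of (\ref{z}) in $(0,1/4)$.}
\medskip

The deceleration parameter $(1+3w)/2$ therefore tends to $-2$, whatever the matter content and the value of $\theta$. This holds in particular for exponentials with $|\mu|\geq\sqrt3$, whose commutative attractors do not accelerate. The solution $a\sim e^{\beta t/4}$ of \cite{VPJ} is a special case of the first line of (\ref{c}). Its Hubble parameter is $\beta a/4$ rather than $\beta/4$, so it does not define a cosmological constant.

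The mechanism is easiest to see for $\theta=0$, where (\ref{eom}) reduces to
\begin{equation}\label{KG}
H^2=\left(\frac{d\phi}{d\tau}\right)^2+2W,\qquad \frac{d^2\phi}{d\tau^2}+3H\frac{d\phi}{d\tau}+V'=\beta a^nH .
\end{equation}
For $n=1$ the deformation exerts a force on the dilaton whose coefficient grows with the universe. Below the threshold $V\sim e^{2\phi}$, kinetic energy dominates and the potential leaves no trace in (\ref{main}). Above it, the field is driven up the potential, which keeps a fraction $1-1/\mu^2$ of the total energy, and (\ref{z}) gives $c=\mu/(\mu^2+3)$.

\subsection{The de Sitter limit}
For $n=0$ the force in (\ref{KG}) is unchanged by a rescaling of $a$, and a de Sitter limit becomes possible. We now take $n=0$, so that $t=\tau$, and assume
\begin{equation}\label{run}
0\leq\sigma<1,\qquad V'\leq0,\qquad V',V''\to0\quad\mbox{as}\quad\phi\to+\infty .
\end{equation}
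Let $V_\infty\geq0$ be the limit of $V$, and consider any solution on the branch $P,Q>0$. With $b=\kappa(p-q)/3=j/3-3\theta W/2$, equations (\ref{m}) and (\ref{rates}) become
\begin{equation}\label{n0}
H=\sqrt{b^2+2\kappa^2W}-\theta V',\qquad \dot\phi=b+\theta(3W+a\rho').
\end{equation}
From (\ref{eom}), the quantity $xy(j-\beta)=\kappa(Py-Qx)+\theta PQ-\beta xy$ has time derivative $2\Delta(yU_y-xU_x)$. In the present case this reads
\begin{equation}\label{J}
\frac{d}{dt}\left[a^3(j-\beta)\right]=-3\Delta a^3V'\geq0 .
\end{equation}

First we show that $a\to\infty$. By (\ref{n0}), $H\geq|b|$ and $H\geq\kappa\sqrt{2W}>0$. So $a$ increases, $\rho$ is bounded, and $|a\rho'|\leq6\rho\leq C\sqrt W\leq CH$. Suppose that $a$ were bounded. Since $\dot\phi\geq-CH$, the field would be bounded below and $W$ bounded above. Then $W\leq CH$ and $\dot\phi\leq CH$, so $\phi$ would also be bounded above. This keeps $H$ away from zero, so the interval of existence would be finite, and $j$ would be bounded on it by (\ref{J}). The solution would then stay in a compact part of the phase space and could be continued, contrary to its maximality. Hence $a\to\infty$ and $\rho\to0$.

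Equation (\ref{J}) now gives $\liminf j\geq\beta$, and therefore
\[
\dot\phi=\frac j3+\theta\left(\frac32W+a\rho'\right)\geq\frac\beta4
\]
at late times. In particular $V$ and $V'$ are bounded along the solution. Writing (\ref{J}) as
\begin{equation}\label{jdot}
\frac{dj}{dt}=-3H(j-\beta)-3\Delta V'
\end{equation}
and using $H\geq b\geq j/3-C$, we see that $j$ is bounded, and hence so are $H$ and $\dot\phi$. The divergence of $a$ thus takes an infinite time. It follows that $\phi\to+\infty$, $W\to V_\infty$ and $V',V''\to0$.

Moreover $H$ stays away from zero. If $V_\infty>0$ this follows from $H\geq\kappa\sqrt{2W}$, and if $V_\infty=0$ from $H\geq b=j/3+o(1)$. Equation (\ref{jdot}) then yields $j\to\beta$ and $dj/dt\to0$. Since also $\dot W\to0$, equation (\ref{n0}) gives $\dot H\to0$ and
\begin{equation}
H^2\to\left(\frac\beta3-\frac32\theta V_\infty\right)^2+2\kappa^2V_\infty=\left(\frac{\beta^2}{9}+2V_\infty\right)\left(1+\frac98\theta^2V_\infty\right).
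\end{equation}

Finally, $AB=\kappa^2-\theta j\to\Delta>0$ and $B\geq\kappa$, so the solution enters ${\cal D}$. The quantities $p$, $q$ and $m_{1,2}\,pq=\frac32(3W+a\rho'\pm V')$ converge and their derivatives tend to zero. As in the previous subsection, the two frames have the same limits, and we conclude as follows.

\medskip\noindent
{\it Let $n=0$, $\beta>0$, and let (\ref{run}) hold. For any matter content (\ref{matter}), every solution with $P,Q>0$ exists for all future proper time. In both frames it satisfies $w\to-1$ and}
\begin{equation}\label{Lambda}
3H^2\to\Lambda_{\rm eff}=\left(\frac{\beta^2}{3}+\Lambda\right)\left(1+\frac{3}{16}\theta^2\Lambda\right),\qquad \Lambda=6V_\infty .
\end{equation}

For a constant potential this agrees with \cite{PSY}. The second factor appears there in the denominator because the deformed Hamiltonian has been divided by it, which is a constant rescaling of the lapse. What is new in (\ref{Lambda}) is that it holds for all potentials (\ref{run}), with matter, on the whole expanding branch. In particular, any such potential which decays to zero gives $\Lambda_{\rm eff}=\beta^2/3$, however steep it is.

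\section{Conclusions}
We have studied dilaton cosmology in a deformed phase space for general potentials and matter content. The main tools were the invariant region (\ref{D}) and the inequalities (\ref{Sdot}) and (\ref{G}), none of which involves the form of the potential. For the deformation of \cite{VPJ}, the slope condition (\ref{slope}) suffices for every universe which expands without bound to end in a big rip. For the potentials (\ref{types}) the late time acceleration is universal, with $w\to-5/3$ and the exact rate (\ref{c}). The deformation thus accelerates the universe even where the commutative theory does not, but it acts as phantom energy. A cosmological constant arises when the algebra is imposed in the variables of \cite{PSY}, and we have shown that this is a global property of runaway potentials.

These results concern the classical homogeneous dynamics with positive potentials. We have not classified the $n=1$ solutions which never enter ${\cal D}$, beyond showing that they cannot have $a\to\infty$. For $n=0$ we have not treated nonmonotonic potentials or $\theta\beta<0$.

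\end{document}
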